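\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Contact approximation of $C^{1,0}$ foliations]{A short proof of contact approximation for $C^{1,0}$ foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a closed, connected, oriented 3-manifold other than $S^1\times S^2$ carries a taut, transversely oriented foliation whose tangent planes vary continuously. Kazez and Roberts proved that this plane field is a uniform limit of weakly fillable, universally tight contact structures of either sign. We give a short proof. The plane field is first made Lipschitz. One linear deformation then makes it contact outside finitely many thin solid tori, and an explicit formula corrects it inside them. No attracting holonomy is needed, and no noncompact leaf is blown up.
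\end{abstract}

\maketitle

\section{Introduction}

In \cite{ET}, Eliashberg and Thurston show that a transversely oriented $C^2$ foliation of a closed oriented 3-manifold is a limit of contact structures, unless its leaves are spheres. Many constructions yield foliations that are only $C^{1,0}$, meaning that the leaves are $C^1$ immersed and the tangent plane field is continuous. For these, the appropriate form of tautness is the following.

\begin{definition}
A $C^{1,0}$ foliation is {\sl taut} if every point lies on a smooth simple closed curve transverse to the leaves.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{KR}.

\begin{thm}[Kazez--Roberts]\label{main}
Let $\F$ be a taut, transversely oriented $C^{1,0}$ foliation of a closed, connected, oriented 3-manifold $M\ne S^1\times S^2$. Every $C^0$ neighborhood of $T\F$ contains a smooth positive contact structure $\xi^+$ and a smooth negative contact structure $\xi^-$ such that $(M,\xi^+)$ and $(-M,\xi^-)$ are weakly symplectically fillable and universally tight.
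\end{thm}

Bowden \cite{Bo} proved this independently, apart from the case of foliations by planes, and observed that tautness plays no part in the approximation. We too obtain the more general statement.

\begin{thm}[\cite{Bo,KR}]\label{general}
A transversely oriented $C^{1,0}$ foliation of a closed, connected, oriented 3-manifold with no sphere leaf can be $C^0$ approximated by smooth contact structures of either sign.
\end{thm}

The two earlier proofs share a plan. Leaves, usually noncompact, are blown up in order to create attracting holonomy. A contact region is built around each attracting curve. It is then carried through a foliation that cannot be differentiated, using flow box decompositions in \cite{KR1,KR,KR3} and ribbons and polyhedral decompositions in \cite{Bo}. Massoni and Zung \cite{MZ} have since extended the theorem to manifolds with boundary; see \cite{Ma} for a survey.

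Our argument replaces these constructions with two observations. The first, in Section~\ref{lipschitz}, is that $\F$ can be approximated by a foliation defined by a {\sl Lipschitz} form $\alpha$. The linear deformations $\alpha+t\beta$ of \cite{ET} are then available. Propagation reduces to adding up finitely many 1-forms, and smoothing reduces to convolution.

The second, in Section~\ref{absorb}, is that a closed Legendrian curve can do the work of attracting holonomy. A failure of the contact condition just above or below such a curve can be repaired by a $C^0$ small change. So it is enough to find closed curves in leaves such that every other point can travel in its leaf, without crossing them, to a point just above or below one of them. Sections~\ref{minimal} and~\ref{spanning} supply these curves. Minimal sets made of planes are removed in Section~\ref{planes}, and Section~\ref{propagate} completes the proof.

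Beyond elementary facts, the proof of Theorem~\ref{general} quotes only the three classical results in Theorem~\ref{classical}. It uses no result of \cite{Bo,KR1,KR,KR3}, nor the approximation theorem of \cite{ET}. Fillability and tightness follow, as in \cite{KR}, from a criterion of \cite{ET}. Borrowed ideas are credited where they appear.

\section{Background}

Throughout, $M$ is a closed, connected, oriented 3-manifold, foliations are transversely oriented, and $S^1=\R/\mathbb Z$. Fix a Riemannian metric, and use its volume form $\vol$ to identify 3-forms with functions. Fix also a smooth vector field $Z$ positively transverse to the given foliation. The words {\sl flow, vertical} and {\sl above} refer to $Z$. All our plane fields are transverse to $Z$. The {\sl defining form} of such a plane field is normalized by $\alpha(Z)=1$, and approximation means uniform approximation of defining forms.

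{\sl Flow coordinates} are smooth coordinates $(u,z)$, with $u$ in a surface, in which $Z=\partial_z$. A {\sl flow box} is a compact region which, in flow coordinates, is filled by plaques
$$z=\ell_c(u),\qquad u\in D,$$
where $D$ is a closed disk, $c$ ranges over a closed interval, and $c\mapsto\ell_c$ is strictly increasing and continuous into $C^1(D)$. The interiors of the flow boxes of a $C^{1,0}$ foliation cover $M$.

A set is {\sl saturated} if it is a union of leaves. A {\sl minimal set} is a minimal nonempty closed saturated set. Every leaf closure contains one. A minimal set that is not a compact leaf meets open transversals in sets with no isolated points.

The following results hold for $C^0$ foliations; see \cite{HH} and \cite[Chapters 5 and 6]{CC}.

\begin{thm}\label{classical}\leavevmode
\begin{enumerate}
\item {\rm(Reeb)} If a foliation of a compact, connected, oriented 3-manifold is tangent to the boundary and has a sphere leaf, it is homeomorphic to the product foliation of $S^2\times S^1$ or $S^2\times[0,1]$.
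\item {\rm(Haefliger \cite{Ha})} The union of the compact leaves of a foliation of $M$ is closed.
\item {\rm(Dippolito \cite{Di})} The path metric completion of a connected open saturated subset of $M$ is a manifold bounded by finitely many leaves. It consists of a compact connected nucleus and finitely many disjoint arms $S\times[0,1]$, attached along $\partial S\times[0,1]$. Each $S$ is a noncompact connected surface, $S\times\{0,1\}$ lies in the boundary leaves, and the interval fibers are vertical.
\end{enumerate}
\end{thm}

The symplectic input makes no reference to foliations.

\begin{thm}[{\cite[3.2.2, 3.2.4, 3.5.5]{ET}}]\label{filling}
Let $\xi^+$ and $\xi^-$ be oriented contact structures on $M$, positive and negative respectively. If some smooth closed 2-form is positive on both, then $(M,\xi^+)$ and $(-M,\xi^-)$ are weakly symplectically fillable and universally tight.
\end{thm}

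The filling is $[-1,1]\times M$. If connected boundary is wanted, either end can be capped off \cite{El,Et}.

A Lipschitz form $\lambda$ is differentiable almost everywhere, and $d\lambda$ is bounded. Inequalities involving $d\lambda$ are meant almost everywhere. Lipschitz norms include the sup norm.

\begin{lemma}\label{mollify}
A Lipschitz 1-form $\lambda$ on $M$ is the uniform limit, as $r\to0$, of smooth forms $\lambda_r$ such that
\begin{enumerate}
\item $\|\lambda_r\|_{\rm Lip}\le C\|\lambda\|_{\rm Lip}$, where $C$ depends only on $M$, and
\item up to an error tending uniformly to zero, the value of $\lambda_r\wedge d\lambda_r$ at a point is a weighted average of $\lambda\wedge d\lambda$ over the $r$-ball about that point.
\end{enumerate}
In particular, if $\lambda\wedge d\lambda$ has a positive lower bound, then $\lambda_r$ is a positive contact form for small $r$.
\end{lemma}

\begin{proof}
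Take a partition of unity $\rho_i$ subordinate to a finite atlas. Let $(\cdot)_{i,r}$ denote mollification in the $i$th chart, averaging over distances less than $r$, and set $\lambda_r=\sum\rho_i\lambda_{i,r}$. Then (1) is clear. Since $\sum d\rho_i=0$,
$$d\lambda_r=\sum\rho_i(d\lambda)_{i,r}+\sum d\rho_i\wedge(\lambda_{i,r}-\lambda).$$
The last sum tends uniformly to zero. As $\lambda$ is uniformly continuous and $d\lambda$ is bounded, $\lambda_r\wedge d\lambda_r=\sum\rho_i(\lambda\wedge d\lambda)_{i,r}+o(1)$.
\end{proof}

\section{Lipschitz foliations}\label{lipschitz}

\begin{definition}
A foliation is {\sl Lipschitz} if its leaves are smooth and its defining form $\alpha$ is Lipschitz.
\end{definition}

Such a form satisfies $\alpha\wedge d\alpha=0$. Indeed, at a point where $\alpha$ is differentiable, this is the equality of the mixed partial derivatives of the plaque through that point.

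The next proof combines two known devices. One is the averaging by which Deroin, Kleptsyn and Navas make actions on 1-manifolds bi-Lipschitz \cite[Th\'eor\`eme D]{DKN}; see \cite[Section 4.3.2]{DNR} for references on the case of pseudogroups. The other is interpolation between smoothed plaques, as in \cite{Ca,KR3}.

\begin{prop}\label{makelip}
Every $C^{1,0}$ foliation of $M$ can be approximated by Lipschitz foliations homeomorphic to it.
\end{prop}

\begin{proof}
Choose flow boxes $B_1,\dots,B_n$ and compact sets $K_i\subset\operatorname{int}B_i$ that cover $M$. Extend each $B_i$ to a slightly larger box, and let $T$ be the disjoint union of the parameter intervals of the larger boxes. Near each point of $B_i\cap B_j$, the two parameters are related by a homeomorphism between open intervals of $T$. By compactness, finitely many such maps $g_1,\dots,g_m$ suffice. Include their inverses in the list, and define
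$$\mu(J)=\sum_w(2m)^{-|w|}\operatorname{length}\big(w(J\cap\operatorname{dom}w)\big),$$
summing over all words $w$ in the $g_k$, including the empty word. This is a finite measure on $T$ with full support and no atoms. It satisfies $\mu(g_kJ)\le2m\,\mu(J)$ for $J\subset\operatorname{dom}g_k$. Reparametrize $T$ by $\mu$, and rescale so that each $B_i$ has parameter interval $[0,1]$. All changes of parameter are now locally bi-Lipschitz.

Call a point $(u,\ell_c(u))$ of $B_i$ {\sl good} if, after restricting to a small disk $D'$ about $u$ and a small interval about $c$,
\begin{enumerate}
\item $c\mapsto\ell_c$ is a Lipschitz map into $C^k(D')$ for every $k$, and
\item $\ell_{c'}-\ell_c\ge a(c'-c)$ for $c'>c$ and some constant $a>0$.
\end{enumerate}
This is an open condition. It does not depend on $i$, since changes of parameter are bi-Lipschitz and changes of flow coordinates have the local form $(u,z)\mapsto(\phi(u),z+\psi(u))$. Near a good point the leaves are smooth, the map $(u,c)\mapsto(u,\ell_c(u))$ is bi-Lipschitz, and $d\ell_c(u)$ is Lipschitz in $(u,c)$. So it suffices to make every point good.

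Suppose that all points of $K=K_1\cup\dots\cup K_{i-1}$ are good, and work in $B_i$. For large $N$, let $f_0=\ell_0$ and $f_1=\ell_1$. For $0<j<N$, choose a smooth $f_{j/N}$ within $1/N$ of $\ell_{j/N}$ in $C^1(D)$, keeping $f_0<f_{1/N}<\dots<f_1$. Define $f_c$ for the remaining $c\in[0,1]$ by linear interpolation. Let $\chi:D\to[0,1]$ be smooth, equal to $0$ near $\partial D$ and to $1$ near the projection of $K_i$. Replace the plaques by the graphs of
$$\ell'_c=(1-\chi)\ell_c+\chi f_c.$$
These fill $B_i$ and increase strictly with $c$. As $N\to\infty$, $\ell'_c\to\ell_c$ in $C^1$, uniformly in $c$, so the new foliation approximates the old one.

The homeomorphism $(u,\ell_c(u))\mapsto(u,\ell_c'(u))$, extended by the identity, moves points a short distance along flow lines. Use it to carry all the boxes, their parameters, and the sets $K_j$ to the new foliation. The changes of parameter are unaltered.

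For large $N$, points of $K_i$ have $1/N<c<1-1/N$, and so are now good. A point $(u,c)$ of $K\cap B_i$ remains good provided that the functions $f_{j/N}$ used near it are smooth near $u$. Only $f_0$ and $f_1$ are in question. But $K$ is compact and goodness is open. Hence, for large $N$, if $c\le1/N$ then $(u,0)$ was good, so $f_0$ is smooth near $u$. The same applies to $f_1$. This completes the induction on $i$.
\end{proof}

\section{Minimal sets}\label{minimal}

We now reduce to the case of finitely many minimal sets. The first lemma is classical. Its proof shortens the counting argument of \cite{KR}.

\begin{lemma}\label{finite}
Only finitely many minimal sets of a $C^{1,0}$ foliation of $M$ are not compact leaves.
\end{lemma}

\begin{proof}
Cover $M$ by the interiors of $n$ flow boxes, and suppose there are $n+1$ such minimal sets. Their union has a highest plaque in each box that it meets. One of them, $\Lambda$, contains none of these plaques. Let $X$ be the union of the others. In each box, every plaque of $\Lambda$ lies below a plaque of $X$.

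Let $Y\subset\Lambda$ consist of the points whose forward orbit reaches $X$ before returning to $\Lambda$. It is nonempty. It meets each box in a union of plaques, and so is saturated. These plaques are finite in number, because above each of them the box contains a gap in $\Lambda$ of height at least $\operatorname{dist}(\Lambda,X)>0$. Thus $\Lambda$ contains a compact leaf, a contradiction.
\end{proof}

The second lemma is a reduction also made in \cite{ET,Bo}.

\begin{lemma}\label{compact}
A Lipschitz foliation $\F$ with no sphere leaf can be approximated by Lipschitz foliations that have finitely many minimal sets, each of them a minimal set of $\F$ with the same leaves.
\end{lemma}

\begin{proof}
Let $L$ be a compact leaf. In flow coordinates on a collar of $L=\{z=0\}$, the defining form is $dz+O(|z|)$. Suppose a minimal set $\Lambda$ contains a point at small height $z_0>0$. Lift paths in $L$ of length at most $\operatorname{diam}L$ to the leaf through this point. By Gronwall's inequality, $\Lambda$ has a point of positive height $O(z_0)$ over every $u\in L$. Let $f(u)$ be the least positive height of $\Lambda$ over $u$. The graph of $f$ is locally the lowest plaque of $\Lambda$ above $L$. So it is a compact leaf, and equals $\Lambda$. The same holds below $L$.

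Given $\epsilon>0$, shrink the collar until the defining form is within $\epsilon$ of $dz$ and every compact leaf in the collar is a graph. On each side of $L$, choose a compact leaf in the collar if compact leaves accumulate on $L$ from that side, and choose $L$ itself otherwise. The closed region between the two chosen leaves contains a neighborhood of $L$ in the union of all compact leaves. By Theorem~\ref{classical}(2), finitely many such regions cover that union. Let $\Sigma$ be the union of the leaves chosen for these regions. Every other compact leaf then lies in one of finitely many components of $M\setminus\Sigma$, each of the form $f_0<z<f_1$ in the collar of some $L$.

On such a component, put $v=(z-f_0)/(f_1-f_0)$. The level sets of $v$ have defining form $dz-(1-v)df_0-v\,df_1$, which is within $\epsilon$ of $dz$. Since $L$ is orientable and not a sphere, it carries a closed 1-form $\theta$ that is not exact. Replace $\F$ on this component by
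$$\ker\big(dv-\delta\,v(1-v)\,\theta\big),\qquad\delta>0\text{ small}.$$
This is a foliation, smooth up to and tangent to the boundary. The result is therefore Lipschitz, and close to $\F$. Along a new leaf, $d\log\frac{v}{1-v}=\delta\theta$, so the leaf accumulates on $\Sigma$ and lies in no minimal set. The only compact leaves left are those of $\Sigma$, and Lemma~\ref{finite} applies.
\end{proof}

\section{Creating spanning neighborhoods}\label{spanning}

\begin{definition}
A {\sl neighborhood system} for a Lipschitz foliation is a finite set of disjoint solid tori, each with positively oriented flow coordinates
$$(x,y,z)\in[-2,2]\times S^1\times[-a,a]$$
in which the annulus $z=0$ lies in a leaf. Let $\Gamma$ be the union of the cores $x=z=0$. For $0<\eta<a$, let $H_\eta$ be the union of the open sets
$$|x|<1,\qquad0<|z|<\eta.$$
The system is {\sl $\eta$-spanning} if every point of $M\setminus\Gamma$ is joined to $H_\eta$ by a path that lies in a leaf and misses $\Gamma$. It is {\sl $\kappa$-bounded} if $\kappa$ bounds $1/a$, the Lipschitz norm of the defining form, and the $C^2$ norms of the coordinate maps and their inverses.
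\end{definition}

Note that $H_\eta$ omits the annuli $z=0$, and that nothing is assumed about the holonomy of $\Gamma$.

\begin{prop}\label{span}
Let $\F$ be a Lipschitz foliation with finitely many minimal sets, each containing a leaf that is not simply connected. There are a constant $\kappa$ and Lipschitz foliations $\F_\eta$, converging to $\F$ as $\eta\to0$, such that $\F_\eta$ has a $\kappa$-bounded, $\eta$-spanning neighborhood system.
\end{prop}

\begin{proof}
Make the following choices inside pairwise disjoint neighborhoods of the minimal sets, with one small value of $a$.

In each minimal set $\Lambda$ that is not a compact leaf, choose a leaf that is not simply connected. This orientable surface contains a smooth simple closed curve that is not null-homologous in it. Flow an annular neighborhood of the curve to obtain a solid torus. Since $\Lambda$ has no transversely isolated points, it meets $H_\eta$ for every $\eta$.

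For each compact leaf $L$, fix a flow collar $L\times[-2a,2a]$ and a smooth function $\chi(z)$, equal to $1$ near $0$ and to $0$ for $z\ge a$. Push the foliation of $L\times[0,2a]$ forward by $z\mapsto z+\eta\chi(z)/2$. Fill the vacated region $L\times[0,\eta/2]$ with the product foliation. This defines $\F_\eta$. Its defining form has Lipschitz norm bounded independently of small $\eta$, and converges to that of $\F$. Fix disjoint annuli $A,A'\subset L$, each with nonseparating core, and take the two solid tori
$$A\times[-a,a]\qquad\text{and}\qquad A'\times[\eta/2-a,\eta/2+a],$$
shifting the coordinate $z$ in the second by $\eta/2$. The leaves $L\times\{z\}$ with $0<z\le\eta/2$ meet $H_\eta$ in the first, and $L\times\{0\}$ meets it in the second.

The system is $\kappa$-bounded for some $\kappa$ independent of $\eta$. The open set $H_\eta$ meets every minimal set of $\F_\eta$, and hence every leaf. It remains to consider a leaf $L$ that contains a component $\gamma$ of $\Gamma$. It contains only one. If $L$ is compact, then $L\setminus\gamma$ is connected, and we are done.

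If $L$ is noncompact, each component of $L\setminus\gamma$ is unbounded, since $\gamma$ is not null-homologous. In such a component, choose points $p_k$ whose distance in $L$ from $\gamma$ tends to infinity, and which converge in $M$ to a point $p$. Join $p$ to $H_\eta$ by a path in its leaf. For large $k$, this path lifts to a path in $L$ of bounded length from $p_k$ to $H_\eta$. That path is too short to reach $\gamma$.
\end{proof}

\section{Approximation near a Legendrian curve}\label{absorb}

Everything in this section is smooth. Recall that $dc+Q(x,y,c)\,dy$ is a positive contact form, for the orientation $dx\wedge dy\wedge dc$, exactly when $Q_x>0$.

On an annulus with coordinates $(y,c)$, let a function $q$ stand for the line field $\ker(dc+q\,dy)$. A {\sl vertical diffeomorphism} $K(y,c)=(y,k(y,c))$, with $k_c>0$, pulls this line field back to
$$K^*q=(k_y+q\circ K)/k_c.$$
Pullback preserves inequalities. In \cite{ET}, attracting holonomy is used to find $K$ with $q<K^*q$ near a closed leaf of the line field. The next lemma is our substitute. It assumes nothing on the region $0<c<b$.

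\begin{lemma}\label{annulus}
Let $0<b<h$, and let $q_\pm$ be functions on $S^1\times[0,h]$. Suppose that $q_-<0<q_+$ where $c=0$, that $q_-<q_+$ where $c\ge b$, and that some $g:[0,1]\to(b,h)$ satisfies
$$q_-(y,g(y))<-g'(y)<q_+(y,g(y)).$$
Then $q_-<K^*q_+$ everywhere, for some vertical diffeomorphism $K$ equal to the identity near the boundary.
\end{lemma}

\begin{proof}
Replacing $q_\pm(y,c)$ by $-q_\mp(-y,c)$, and $g(y)$ by $g(1-y)$, preserves the hypotheses. It also preserves the conclusion, on reflecting and inverting $K$. So assume $g(1)\ge g(0)$. If this inequality is strict, replace a short final piece of the graph of $g$ by a steep segment descending to height $g(0)$. After rounding corners, we have a closed graph $g:S^1\to(b,h)$ with $g'+q_-(y,g)<0$.

Let $K$ be the identity above this graph. Below it, use $c/g(y)$ as the vertical coordinate, and keep the names $c$ and $q_\pm$. We are now on $S^1\times[0,1]$, with
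$$q_-<0<q_+\ \text{ at }c=0,\qquad q_-<\min(0,q_+)\ \text{ at }c=1.$$
Choose $N>\max|q_\pm|$ and small $m,\delta>0$ so that
\begin{itemize}
\item $q_+>m$ for $c\le\delta$,
\item $q_-<-m$ for $c\notin[\delta,1-\delta]$, and
\item $q_-(y,c)<q_+(y,c')$ for $c,c'\ge1-\delta$.
\end{itemize}
Take a diffeomorphism $k$ of $[0,1]$, equal to the identity near the endpoints, with $k(1-\delta/2)=\delta$ and
$$
\begin{aligned}
k'&\le m/N&&\text{where }\delta\le c\le1-\delta,\\
k'&\ge N/m&&\text{where }\delta\le k(c)\le1-\delta,\\
k'&\ge1&&\text{where }k(c)\ge1-\delta.
\end{aligned}
$$
Its graph leaves the diagonal near $0$, runs almost horizontally, climbs steeply near $1-\delta/2$, and rejoins the diagonal from below.

For $K(y,c)=(y,k(c))$, the required inequality reads
$$k'(c)\,q_-(y,c)<q_+(y,k(c)).$$
If $\delta\le c\le1-\delta$, the number $m$ separates the two sides. For all other $c$ we have $q_-<-m$. The two sides are then separated by $0$ if $k(c)\le\delta$, and by $-N$ if $\delta\le k(c)\le1-\delta$. Finally, if $k(c)\ge1-\delta$, then $c\ge1-\delta$, and the left side is at most $q_-(y,c)<q_+(y,k(c))$.
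\end{proof}

We have no control on the derivatives of $K$. In the next construction they cancel.

\begin{prop}\label{repair}
Let $0<b<h$, and let $Q$ be a function on $Y=[-1,1]\times S^1\times[-h,h]$ such that
\begin{enumerate}
\item $Q_x>0$ where $c=0$ or $|c|\ge b$,
\item $Q(-1,y,0)<0<Q(1,y,0)$, and
\item the equation $g'=-Q(0,y,g)$ has solutions $[0,1]\to(b,h)$ and $[0,1]\to(-h,-b)$.
\end{enumerate}
Then there is a positive contact form $dc+P\,dx+S\,dy$ on $Y$, equal to $dc+Q\,dy$ at all points of $\partial Y$, with
$$|P|\le2h\qquad\text{and}\qquad|S|\le\max|Q|+h.$$
\end{prop}

\begin{proof}
Let $q_\pm=Q(\pm1,\cdot,\cdot)$. Apply Lemma~\ref{annulus} to the half $c\ge0$, and also, after the substitution $(y,c)\mapsto(-y,-c)$, to the half $c\le0$. This gives a vertical diffeomorphism $K=(y,k)$ of $S^1\times[-h,h]$, equal to the identity near the boundary, with $q_-<K^*q_+$.

Choose $\chi(c)\in[0,1]$, equal to $0$ at $\pm h$, and equal to $1$ on $[-b,b]$ and on the support of $K$. Choose $s:[-1,1]\to[0,1]$ with $s(-1)=0$, $s(1)=1$, $0\le s'\le1$ and $s'(\pm1)=0$. For small $\delta>0$, set
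$$\zeta=(1-s(x))\,c+s(x)\,k(y,c),\qquad w=(1-\delta)\frac{sk_c}{\zeta_c}+\delta\,\frac{1+x}{2}.$$
Since $\zeta_c=1-s+sk_c>0$, the map $\Psi(x,y,c)=(x,y,\zeta)$ is a diffeomorphism of $Y$. The quotient $sk_c/\zeta_c$ increases with $s$. So $w_x>0$, and $w$ runs from $0$ to $1$ as $x$ runs from $-1$ to $1$. Define
$$R=(1-\chi)\,Q+\chi\big((1-w)\,q_-+w\,K^*q_+\big).$$
Then
$$R_x=(1-\chi)\,Q_x+\chi\,w_x\,(K^*q_+-q_-)>0.$$
Thus $\ker(dc+R\,dy)$ is a positive contact structure. Its image under $\Psi$ is $\ker(dc+P\,dx+S\,dy)$, where
$$P\circ\Psi=-\zeta_x=s'(x)(c-k),\qquad S\circ\Psi=\zeta_cR-\zeta_y.$$

Clearly $|P|\le2h$, and $P=0$ on $\partial Y$. Where $x=-1$ or $c=\pm h$, we have $S=R=Q$. Where $x=1$, we have $\zeta=k$ and $R=K^*q_+$, so $S=q_+$.

It remains to bound $S$. Where $\chi<1$, the map $\Psi$ is locally the identity, and $S=R$ is a convex combination of values of $Q$. Where $\chi=1$, substituting the definitions gives
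$$S\circ\Psi=(1-s)\,q_-+s\,(q_+\circ K)+O(\delta).$$
Since $K$ does not depend on $\delta$, the bound holds for small $\delta$.
\end{proof}

\section{Minimal sets of planes}\label{planes}

Proposition~\ref{span} does not apply if some minimal set consists of planes. That case is handled by the following result.

\begin{prop}\label{fiber}
Suppose a Lipschitz foliation $\F$ has a minimal set $\Lambda$ whose leaves are all planes. Then $\F$ can be approximated by smooth fibrations over $S^1$ with no sphere leaf.
\end{prop}

The route, through an invariant measure and a closed 1-form, is that of Sacksteder \cite{Sa}, Imanishi \cite{Im} and Tischler \cite{Ti}. We obtain the measure by counting, as in the construction of Haar measure.

\begin{lemma}\label{measure}
There is a holonomy invariant transverse measure with support $\Lambda$ that has no atoms and is finite on compact transversals.
\end{lemma}

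\begin{proof}
Let $T$ be a closed flow segment whose interior contains a point $p\in\Lambda$. A {\sl translate} of an interval $I\subset T$ is its image in $T$ under an element of the holonomy pseudogroup defined near $I$. Let $J\subset T$ be a closed interval whose endpoints lie in $\Lambda$ and whose interior meets $\Lambda$. Every neighborhood of $p$ contains such a $J$.

No translate $g(J)$ lies in the interior of $J$. Otherwise the iterates of the lower endpoint would increase strictly to a fixed point of $g$ in $\Lambda$, and a simply connected leaf would have nontrivial holonomy. It follows that the lengths of the translates of $J$ are bounded below. For if translates shrank to a point, that point would lie in $\Lambda$, and by minimality holonomy would carry a neighborhood of it into the interior of $J$.

For a closed interval $I\subset T$, let $N_J(I)<\infty$ be the largest number of disjoint translates of $J$ in $I$. It is unchanged when $I$ is translated. Choose a family realizing $N_J(T)$, and let $\nu_J$ be the counting measure on its lower endpoints. Then
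$$|\nu_J(I)-N_J(I)|\le1.$$
Indeed, at least $\nu_J(I)-1$ members of the family lie in $I$. At most $\nu_J(I)+1$ members meet $I$, and these could be exchanged for $N_J(I)$ translates inside $I$.

Each leaf of $\Lambda$ meets the interior of $T$ infinitely often. So for every $k$, each point of $\Lambda\cap T$ has a neighborhood $I$ in $T$ with $k$ disjoint translates, and then $kN_J(I)\le N_J(T)$. Hence $N_J(T)\to\infty$ as $J$ shrinks to $p$, and a weak limit $\mu$ of the probability measures $\nu_J/N_J(T)$ has no atoms. Along the convergent sequence, $\mu(I)=\lim N_J(I)/N_J(T)$, so $\mu$ is invariant. It is supported in $\Lambda$, and holonomy extends it to all transversals. By minimality its support is all of $\Lambda$.
\end{proof}

\begin{lemma}\label{gaps}
There is a continuous function on $M\setminus\Lambda$ that is constant on leaves and strictly increasing along flow segments.
\end{lemma}

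\begin{proof}
Apply Theorem~\ref{classical}(3) to a component of $M\setminus\Lambda$. The boundary leaves are planes. After enlarging the nucleus, the base $S$ of each arm is therefore the exterior of a disk, and the nucleus meets each boundary leaf in a disk. Double the nucleus along the annuli $\partial S\times[0,1]$. The double has spheres as boundary leaves, so it is a product $S^2\times[0,1]$ by Theorem~\ref{classical}(1). Projection to $[0,1]$ gives the required function on the nucleus. Its existence forces the holonomy around each $\partial S$ to be trivial. Since $\partial S$ generates $\pi_1(S)$, the function extends over the arms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fiber}]
Fix a small $\epsilon>0$, and let $\mathcal C\subset TM$ be the compact set of unit vectors $e$ with $\alpha(e)\ge\epsilon$. We construct a smooth closed 1-form that is positive on $\mathcal C$.

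Integrating the measure of Lemma~\ref{measure} gives continuous local functions $v$, well defined up to additive constants. They are constant on plaques and nondecreasing along positive transversals. Embed $M$ in some $\R^n$, with tubular retraction $\pi$. Convolve $v\circ\pi$ with a smooth kernel of integral $1$ that is positive on the open $r$-ball and zero elsewhere, and restrict to $M$. The differentials of the resulting functions define a smooth closed 1-form $\theta$ on $M$.

By compactness, if $r$ is small, then for every $e\in\mathcal C$, based at $p$ say, $\pi$ sends the segments of direction $e$ in the $2r$-ball about $p$ to positive transversals. So $\partial_e(v\circ\pi)$ is a nonnegative measure on this ball, and $\theta(e)\ge0$. If $p\in\Lambda$, this measure is nonzero on every neighborhood of $p$, and $\theta(e)>0$.

Thus the zeros of $\theta$ on $\mathcal C$ lie over a compact set $K\subset M\setminus\Lambda$. Apply the same convolution, with a smaller radius, to the function of Lemma~\ref{gaps}, and cut off away from $K$. This gives a smooth function $w$ on $M$ with $dw>0$ on the part of $\mathcal C$ over $K$. For small $\delta>0$, the closed form $\theta+\delta\,dw$ is positive on $\mathcal C$.

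A nearby closed form with rational periods is still positive on $\mathcal C$, and it defines a fibration over $S^1$. Every unit vector $e$ tangent to a fiber has $|\alpha(e)|<\epsilon$, so these fibrations approximate $\F$.

If one of their leaves were a sphere, $M$ would be $S^1\times S^2$, and the periods of $v$ would lie in $a\mathbb Z$ for some $a>0$. Then $v$ would define a continuous map $M\to\R/a\mathbb Z$, constant on leaves and hence on $\Lambda$. This is impossible: the measure is supported on $\Lambda$ and has no atoms, so the values of $v$ on $\Lambda$ fill an interval.
\end{proof}

\section{Propagation}\label{propagate}

Let $\alpha$ define a Lipschitz foliation. Following \cite{ET}, write
$$\langle\alpha,\beta\rangle=\alpha\wedge d\beta+\beta\wedge d\alpha$$
for a Lipschitz 1-form $\beta$, so that
\begin{equation}\label{linear}
(\alpha+t\beta)\wedge d(\alpha+t\beta)=t\langle\alpha,\beta\rangle+t^2\beta\wedge d\beta.
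\end{equation}
The principle that positivity spreads along leaves goes back to Altschuler \cite{Al} and to \cite{ET}. Because $\langle\alpha,\beta\rangle$ is linear in $\beta$, contributions from different paths can be added, however the paths cross.

\begin{lemma}\label{beta}
Given an $\eta$-spanning neighborhood system, there are a compact set $E\subset H_\eta$ and a Lipschitz 1-form $\beta$, vanishing at the points of $\Gamma$, such that $\langle\alpha,\beta\rangle\ge1$ on $M\setminus E$.
\end{lemma}

\begin{proof}
Let $p\in M\setminus\Gamma$. Join $p$ to $H_\eta$ by a smooth embedded arc $\sigma:[0,1]\to M\setminus\Gamma$ in a leaf. Choose a smooth 1-form $\theta$, vanishing near $\Gamma$, with $\theta\wedge\alpha=\iota_{\sigma'}\vol$ along $\sigma$. The equation $\iota_X\vol=\theta\wedge\alpha$ defines a Lipschitz vector field $X$ on $M$. Its flow $\varphi_s$ is Lipschitz, and $\varphi_s(p)=\sigma(s)$ for $0\le s\le1$. For any Lipschitz function $f$,
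$$\langle\alpha,f\theta\rangle=Xf+f\langle\alpha,\theta\rangle.$$
Let $g\ge0$ be smooth, compactly supported in $H_\eta$, and positive at $\sigma(1)$. With $C=1+\|\langle\alpha,\theta\rangle\|_\infty$, set
$$f=\int_0^1e^{-Cs}\,g\circ\varphi_s\,ds.$$
Then $f$ is Lipschitz, $f\ge0$ and $f(p)>0$. Integration by parts gives $Xf=Cf+e^{-C}g\circ\varphi_1-g$. Hence $\langle\alpha,f\theta\rangle\ge f$ outside the support of $g$.

Near $\Gamma$ we have $\langle\alpha,x\,dy\rangle=(1+O(|x|))\,dx\wedge dy\wedge dz$. So a smooth form $\beta_0$, equal near $\Gamma$ to a large multiple of $x\,dy$, satisfies $\langle\alpha,\beta_0\rangle\ge1$ on an open neighborhood $U$ of $\Gamma$. By compactness, there are finitely many triples $(\theta_j,g_j,f_j)$ as above with $\sum f_j>0$ on $M\setminus U$. Let $E$ be the union of the supports of the $g_j$, and take $\beta=\beta_0+N\sum f_j\theta_j$ with $N$ large.
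\end{proof}

\begin{prop}\label{contact}
For every $\kappa$ there are $C,\eta_0>0$ with the following property. If $\eta<\eta_0$, a Lipschitz foliation with a $\kappa$-bounded, $\eta$-spanning neighborhood system is within $C\eta$ of a smooth positive contact structure.
\end{prop}

\begin{proof}
Below, $o(1)$, $O(t)$ and $O(t^2)$ refer to $t\to0^+$ with everything else fixed. The constants in $O(\eta)$ depend only on $\kappa$ and $M$.

Take $\beta$ and $E$ from Lemma~\ref{beta}, and enlarge $E$ to a compact neighborhood of itself in $H_\eta$. By \eqref{linear} and Lemma~\ref{mollify}, for each small $t>0$ there is a smooth form $\lambda$ within $t^2$ of $\alpha+t\beta$, with Lipschitz norm bounded in terms of $\kappa$, such that
\begin{equation}\label{curv}
\lambda\wedge d\lambda=O(t)\ \text{ on }M,\qquad\lambda\wedge d\lambda\ge t/2\ \text{ on }M\setminus E.
\end{equation}
We correct $\lambda$ in each solid torus of the system. There, write
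$$\lambda/\lambda(Z)=dz+p\,dx+q\,dy.$$
For a constant $A$ depending only on $\kappa$ and $M$,
$$|p_z|,|q_z|\le A,\qquad|p|,|q|\le A|z|+o(1),\qquad q|_\Gamma=O(t^2).$$
Set $\rho=2e^A$, $b=\rho\eta$, $h=\rho^3\eta$ and $\eta_0=\rho^{-4}/\kappa$, and let $Y$ be as in Proposition~\ref{repair}.

First we straighten the Legendrian curves in the $x$ direction. Solve
$$\ell_x=-p(x,y,\ell),\qquad\ell(0,y,c)=c,$$
and put $\Theta(x,y,c)=(x,y,\ell)$. By Gronwall's inequality, $\Theta$ is defined on $Y$ for small $t$, and
$$e^{-A}\le\ell_c\le e^A,\qquad\ell(x,y,0)=o(1).$$
In particular, $|\ell|>\eta$ where $|c|\ge b$. So $\Theta(Y)$ contains the part of $H_\eta$ in this solid torus. Since $E$ is at positive distance from $z=0$, the points with $c=0$ or $|c|\ge b$ are mapped outside $E$. We have
$$\Theta^*(dz+p\,dx+q\,dy)=\ell_c\,(dc+Q\,dy),\qquad\ell_cQ=q\circ\Theta+\ell_y.$$

Next we check the hypotheses of Proposition~\ref{repair}. If $\lambda\wedge d\lambda=\lambda(Z)^2F\,dx\wedge dy\wedge dz$, then $Q_x=(F\circ\Theta)/\ell_c$. By \eqref{curv}, $Q_x=O(t)$ on $Y$, and $Q_x$ is at least a fixed positive multiple of $t$ where $c=0$ or $|c|\ge b$. This gives (1). Also $Q(0,y,c)=q(0,y,c)$, which is $O(t^2)$ at $c=0$. This gives (2). By Gronwall's inequality, the solutions of $g'=-q(0,y,g)$ with $g(0)=\pm\rho^2\eta$ satisfy
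$$2b-o(1)\le|g|\le h/2+o(1)\quad\text{on }[0,1],$$
which gives (3).

These estimates also show that, for small $t$, each of $Q$, $\ell$, $\ell_x=-p\circ\Theta$ and $\ell_y=\ell_cQ-q\circ\Theta$ is $O(\eta)$ on $Y$. Proposition~\ref{repair} therefore supplies $P,S=O(\eta)$. The map $\Theta$ carries the resulting contact structure to the one with defining form
$$dz+(\ell_cP-\ell_x)\,dx+(\ell_cS-\ell_y)\,dy=dz+O(\eta).$$
This form equals $\lambda/\lambda(Z)$ along $\partial\Theta(Y)$. It is $O(\eta)$ close to $\alpha$, because $\alpha=dz+O(\eta)$ on $\Theta(Y)$.

Use this form in each $\Theta(Y)$, and $\lambda/\lambda(Z)=\alpha+o(1)$ elsewhere. The result is a Lipschitz form $\lambda'$ that is $O(\eta)$ close to $\alpha$. On each of finitely many compact pieces covering $M$, it is a smooth positive contact form up to the boundary. So $\lambda'\wedge d\lambda'$ has a positive lower bound, and Lemma~\ref{mollify} finishes the proof.
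\end{proof}

We can now assemble the steps.

\begin{proof}[Proof of Theorem~\ref{general}]
By Proposition~\ref{makelip}, we may assume that $\F$ is Lipschitz. If some minimal set consists of planes, use Proposition~\ref{fiber} to replace $\F$ by a nearby fibration. In either case there is no sphere leaf, so every minimal set now contains a leaf that is not simply connected. By Lemma~\ref{compact}, we may also assume that there are finitely many minimal sets.

Proposition~\ref{span} gives foliations $\F_\eta\to\F$. Proposition~\ref{contact} gives a smooth positive contact structure within $C\eta$ of $T\F_\eta$, with $C$ independent of $\eta$. Let $\eta\to0$. For negative contact structures, reverse the orientation of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $M\ne S^1\times S^2$, Theorem~\ref{classical}(1) shows that $\F$ has no sphere leaf. Theorem~\ref{general} then provides $\xi^+$ and $\xi^-$ as close to $T\F$ as we wish.

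The remaining step is standard; compare \cite{Su}. By tautness and the continuity of $T\F$, each point of $M$ lies on the core of a smooth solid torus $S^1\times D^2$ whose circles $S^1\times\{u\}$ are all transverse to $\F$. Pull back a bump 2-form supported in the interior of $D^2$, and extend by zero. With the right sign, this is a closed 2-form that is nonnegative on $T\F$ everywhere and positive on $T\F$ near the core. A finite sum $\omega$ of such forms is positive on $T\F$ at every point. Hence $\omega$ is positive on $\xi^+$ and $\xi^-$ once they are close enough to $T\F$, and Theorem~\ref{filling} applies.
\end{proof}

\end{document}
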